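\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{probmain}{Main Problem}
\newtheorem{teoi}{Theorem}
\newtheorem{cori}[teoi]{Corollary}
\newtheorem{propi}[teoi]{Proposition}
\renewcommand{\theteoi}{\Alph{teoi}}
\renewcommand{\thecori}{\Alph{teoi}}
\renewcommand{\thepropi}{\Alph{teoi}}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\at}{\mathfrak{a}_\theta}
\newcommand{\bg}{\partial\Gamma}
\newcommand{\bgc}{\partial^2\Gamma}
\newcommand{\cg}{\overline{\Gamma}}
\newcommand{\cone}{\mathcal{L}}
\newcommand{\gro}{\mathcal{G}}
\newcommand{\gauss}{\mathcal{N}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sk}{\mathtt{s}}

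\begin{document}

\title{Counting reciprocal geodesics in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Zariski dense Borel-Anosov subgroup of a semisimple Lie group, with critical exponent $\delta$ and at least one involution. We show that the number of conjugacy classes of infinite order elements which are conjugate to their inverses, and have Riemannian translation length at most $L$, is asymptotic to a constant times $e^{\delta L/2}$. We also solve the orbital counting problem inside a fixed conjugacy class. Both results come from a theorem about arbitrary Zariski dense Anosov subgroups and smooth convex lengths. In that generality the exponent is half the critical exponent of the symmetrized length, and the square root law known in rank one can fail.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

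Let $G$ be the group of real points of a connected semisimple algebraic group with trivial center and no compact factors. Let $X$ be its Riemannian symmetric space and $o\in X$ a basepoint. An element of a discrete subgroup $\Gamma<G$ is \textit{reciprocal} if it has infinite order and is conjugate in $\Gamma$ to its inverse. Such elements represent the closed geodesics of the orbifold $\Gamma\backslash X$ that are freely homotopic to their own reverse. They exist only if $\Gamma$ contains an involution. We write $[g]$ for the conjugacy class of $g$ in $\Gamma$, and $\ell_X(g)$ for its translation length in $X$.

\begin{probmain}
Find the asymptotic behaviour, as $L\to\infty$, of
\begin{equation}\label{eq reciprocal}
\#\{[g]:\ g \textnormal{ is reciprocal and } \ell_X(g)\leq L\}
\end{equation}
and, for a fixed $t\in\Gamma\setminus\{1\}$, of
\begin{equation}\label{eq huber}
\#\{g\in[t]:\ d_X(o,g\cdot o)\leq L\}.
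\end{equation}
\end{probmain}

The first function was studied by Sarnak \cite{Sar} for $\mathrm{PSL}_2(\mathbb{Z})$, and the second by Huber \cite{Hub} for closed hyperbolic surfaces. In both cases the count grows like the square root of the number of orbit points in a ball of radius $L$. To our knowledge, no asymptotic for \eqref{eq reciprocal} was known for a Zariski dense subgroup in higher rank.

We solve the problem for Borel-Anosov subgroups, in the sense of Labourie \cite{Lab} and Guichard-Wienhard \cite{GW}. Recall that the critical exponent $\delta_\Gamma$ is the exponential growth rate of $\#\{\gamma\in\Gamma: d_X(o,\gamma\cdot o)\leq L\}$.

\begin{cori}\label{cor A}
Let $\Gamma<G$ be a Zariski dense Borel-Anosov subgroup. For every $t\neq 1$ the function \eqref{eq huber} is asymptotic to a positive multiple of $e^{\delta_\Gamma L/2}$. If $\Gamma$ contains an involution, the same holds for the function \eqref{eq reciprocal}.
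\end{cori}

Examples are the triangle reflection groups of Kac-Vinberg \cite{KV}, which divide strictly convex domains of the projective plane that are not ellipses.

\subsection{Main result}

In higher rank there are many natural ways to measure length, and our main result treats them together. Let $\theta$ be a non empty set of simple roots, invariant under the opposition involution $\iota$. Let $\Gamma<G$ be a Zariski dense $\theta$-Anosov subgroup. We denote by
\[
a,\lambda:G\to\at
\]
the Cartan and Jordan projections to the Levi subspace of $\theta$, and by $\cone\subset\at$ the limit cone of $\Gamma$ (see Subsection \ref{subsec anosov}).

A \textit{length} is a convex, positively homogeneous function $N:\at\to\rr$ which is positive and of class $C^2$ on a neighbourhood of $\cone\setminus\{0\}$. Every linear functional positive on $\cone\setminus\{0\}$ is a length, and so is every Euclidean norm. The critical exponent of $N$ is
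\[
\delta(N):=\limsup_{L\to\infty}\frac1L\log\#\{\gamma\in\Gamma:\ N(a(\gamma))\leq L\}.
\]
For $Y\in\at$ we put $\overline{Y}:=\frac12(Y+\iota Y)$. The \textit{symmetrization} of $N$ is the length $\overline{N}(Y):=N(\overline{Y})$.

\begin{teoi}\label{teo B}
Let $\Gamma<G$ be a Zariski dense $\theta$-Anosov subgroup, $N$ a length and $\delta:=\delta(\overline{N})$. There exist a constant $\mathtt{c}>0$ and a positive class function $\sk$ on $\Gamma\setminus\{1\}$ for which the following hold as $L\to\infty$.
\begin{enumerate}
\item For every $t\neq1$,
\[
\#\{g\in[t]:\ N(a(g))\leq L\}\sim\mathtt{c}\,\sk(t)\,e^{\delta L/2}.
\]
\item For all $s,t\neq1$, the number of pairs $(s',t')\in[s]\times[t]$ with $N(\lambda(s't'))\leq L$, counted up to simultaneous conjugation, is asymptotic to
\[
\mathtt{c}\,\sk(s)\,\sk(t)\,e^{\delta L/2}.
\]
\item If $\Gamma$ contains an involution, then
\[
\#\{[g]:\ g\textnormal{ is reciprocal and }N(\lambda(g))\leq L\}\sim\frac{\mathtt{c}}{2}\Big(\sum_{[s]}\sk(s)\Big)^2e^{\delta L/2},
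\]
where $[s]$ runs over the conjugacy classes of involutions. The same asymptotic holds if one only counts primitive elements.
\end{enumerate}
\end{teoi}

The constants are given by \eqref{eq def c} and \eqref{eq def s}. The number $\sk(t)$ is an integral against a Patterson-Sullivan measure. The number $\mathtt{c}$ is a Gaussian integral, equal to $1$ when $N$ is linear, divided by the mass of a Bowen-Margulis measure.

The next statement compares the exponent of Theorem \ref{teo B} with the one predicted by the square root law.

\begin{propi}\label{prop C}
One has $\delta(\overline{N})\leq\delta(N)$, with equality if $N\circ\iota=N$. If $N$ is linear and $N\circ\iota\neq N$, the inequality is strict.
\end{propi}

When $\theta$ consists of all simple roots and $N$ is the norm induced by the Riemannian metric, one has $N(a(g))=d_X(o,g\cdot o)$ and $N(\lambda(g))=\ell_X(g)$. This norm is $\iota$-invariant, so Corollary \ref{cor A} follows. In contrast, let $G=\mathrm{PGL}_d(\rr)$ with $d\geq3$ and measure length by the logarithm of the spectral radius. Then the exponent for reciprocal classes is strictly less than half the critical exponent.

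\subsection{Method and outline of the proof}

Apart from negligibly many exceptions, a reciprocal element is a product of two involutions. So we may write it as $s\gamma t\gamma^{-1}$, where $s$ and $t$ belong to a finite list and $\gamma$ represents a double coset of their centralizers. Suppose that $\gamma$ tends to a boundary point $x$ not fixed by $s$, and $\gamma^{-1}$ to a point $y$ not fixed by $t$. Then
\[
\lambda(s\gamma t\gamma^{-1})=a(\gamma)+\iota a(\gamma)-b_s(x)-b_t(y)+o(1)
\]
for certain continuous functions $b_s$ and $b_t$. Both $\gamma$ and its inverse contribute, which is why $N$ gets symmetrized.

We then select an $\iota$-invariant functional $\psi$ tangent to $\delta\overline{N}$ in a direction $u$. For typical $\gamma$ with $\psi(a(\gamma))$ close to $T$, the vector $a(\gamma)$ differs from $Tu$ by a Gaussian term of size $\sqrt{T}$. At this scale the curvature of $N$ changes lengths by a bounded amount, so it only affects the constant $\mathtt{c}$. This Gaussian term is asymptotically independent of $x$ and $y$, and the count reduces to an integral.

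\subsection{Final remarks}

\subsubsection{The case of rank one}
For $\mathrm{PSL}_2(\mathbb{Z})$, Sarnak's asymptotic is $\frac38e^{L/2}$. Erlandsson-Souto \cite{ES} extended it to all lattices of $\mathrm{PSL}_2(\rr)$ with $2$-torsion, by counting infinite dihedral subgroups. We use their reduction to pairs of involutions. See also Bourgain-Kontorovich \cite{BK} for low-lying reciprocal geodesics, and Das-Gongopadhyay-Mukhopadhyay \cite{DGM} for the Picard modular group.

\subsubsection{Relation with the work of Parkkonen-Paulin}
Huber's problem in negative curvature was studied by Parkkonen-Paulin \cite{PaPa1} and Honaryar \cite{Hon}. Items (1) and (2) of Theorem \ref{teo B} are higher rank counterparts of these works and of the count of common perpendiculars in \cite{PaPa2}. The numbers $\sk(t)$ play the role of skinning masses.

\subsubsection{Relation with earlier work in higher rank}
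Orbital counting for Anosov subgroups is due to Sambarino \cite{Sam1,Sam2}, who adapted Roblin's method \cite{Rob}. Edwards-Lee-Oh \cite{ELO1} count orbits in affine symmetric spaces, and study the distribution of Cartan projections in \cite{ELO2}. Theorem \ref{teo orbit} below belongs to this circle of results. We prove the version we need and claim no novelty for it.

Carvajales \cite{Car} counts translates of the symmetric space of $\mathrm{PSO}(p,q)$. He reads their distance from the Jordan projection of a product of two involutions, and estimates it using Benoist's work \cite{Ben2} on products of proximal maps. Lemma \ref{lema estimates} applies this technique to elements of $\Gamma$ itself.

Our results do not cover lattices of higher rank, nor the Riemannian length for subgroups which are not Borel-Anosov. We do not estimate error terms.

\subsection*{Plan of the paper}
Section \ref{sec centralizers} concerns hyperbolic groups, and Section \ref{sec projections} contains the linear algebraic estimates. In Section \ref{sec distribution} we choose $\psi$, describe the distribution of the orbit and prove Proposition \ref{prop C}. Theorem \ref{teo B} is proved in Section \ref{sec counting}. Appendix \ref{app} contains the required statement on periodic orbits.

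\section{Fixed points and centralizers}\label{sec centralizers}

In this section $\Gamma$ is a non elementary word hyperbolic group with no non trivial finite normal subgroup. We fix a word length $|\cdot|$.

\subsection{Reminders on hyperbolic groups}\label{subsec hyperbolic}

The following facts are standard (see e.g. \cite{BH}). The group $\Gamma$ has finitely many conjugacy classes of elements of finite order. It acts faithfully on its boundary $\bg$, and by left translations on the compactification $\cg:=\Gamma\cup\bg$. We let $\bgc$ be the space of pairs of distinct boundary points. An element $g$ of infinite order has exactly two fixed points, an attracting one $g^+$ and a repelling one $g^-$. The stabilizer of the pair $\{g^+,g^-\}$ is virtually cyclic.

We write $\gamma_n\to(x,y)$ if $\gamma_n\to x\in\bg$ and $\gamma_n^{-1}\to y\in\bg$. Every sequence of distinct elements has such a subsequence, and then $\gamma_n$ converges to the constant map $x$ uniformly on compact subsets of $\cg\setminus\{y\}$. This has two consequences.
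\begin{enumerate}
\item[(H1)] If $x\neq y$, then $\gamma_n$ has infinite order for large $n$ and $(\gamma_n^+,\gamma_n^-)\to(x,y)$.
\item[(H2)] Fixed points of the $\gamma_n$ can only accumulate at $x$ or $y$.
\end{enumerate}

For $s\in\Gamma$, let $\Fix(s)\subset\bg$ be its fixed set and $C(s)$ its centralizer.

\begin{lema}\label{lema torsion}
Given a compact set $K\subset\bgc$, only finitely many elements of finite order fix a point of $K$. For $s\neq1$ the set $\Fix(s)$ has empty interior.
\end{lema}

\begin{proof}
Otherwise there is a sequence $\gamma_n\to(x,y)$ of elements of finite order whose fixed pairs converge in $\bgc$. Then $x\neq y$ by (H2), which contradicts (H1).

For the second claim we may assume that $s$ has finite order. Suppose it fixes a non empty open set $O$ pointwise, and pick $g$ with $g^+\in O$. Any compact subset of $\bg\setminus\{g^-\}$ is fixed pointwise by $g^{-n}sg^n$ for large $n$. By the first claim these conjugates take finitely many values. One of them therefore fixes all of $\bg$, and $s=1$.
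\end{proof}

\subsection{The domain of a centralizer}

For $s\neq1$ let $\Omega_s:=\cg\setminus\Fix(s)$. Let $D_s$ be the set of those $\gamma\in\Gamma$ which have minimal word length in $C(s)\gamma$.

\begin{lema}\label{lema centralizer}
The group $C(s)$ acts properly on $\Omega_s$, and $D_s$ is relatively compact in $\Omega_s$. Moreover, there is a continuous function $\phi_s\geq0$ on $\cg$, with support in $\Omega_s$, such that
\begin{equation}\label{eq partition}
\sum_{p\in C(s)}\phi_s(pz)=1\qquad\textnormal{for all }z\in\Omega_s.
\end{equation}
\end{lema}

\begin{proof}
Suppose that $p_n\in C(s)$ and $p_n\to(x,y)$. From $sp_n=p_ns$ we get $sx=x$, and likewise $sy=y$. So the $p_n$ push every compact subset of $\Omega_s$ towards $x\notin\Omega_s$, and the action is proper.

Suppose now that $\gamma_n\in D_s$ converges to $x\in\Fix(s)$. Along a subsequence, geodesics from $1$ to $\gamma_n$ converge to a ray $(z_k)$ ending at $x$. The rays $(z_k)$ and $(sz_k)$ are asymptotic, so $z_k^{-1}sz_k$ takes finitely many values. Hence $p:=z_jz_k^{-1}\in C(s)$ for some $j<k$. For large $n$ we get $|p\gamma_n|\leq j+|\gamma_n|-k<|\gamma_n|$, a contradiction.

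The translates of the closure of $D_s$ form a locally finite family of closed subsets of $\Omega_s$. They cover the dense subset $\Gamma$, hence all of $\Omega_s$. To obtain $\phi_s$, take a non negative function with compact support in $\Omega_s$ which is positive on the closure of $D_s$, and divide it by the sum of its translates.
\end{proof}

\subsection{Reciprocal elements}

We call an element $g$ of infinite order \textit{clean} if no non trivial element of finite order fixes both $g^+$ and $g^-$. The group of elements fixing these two points is then infinite cyclic.

\begin{lema}\label{lema reciprocal}
Every reciprocal element $g$ is a product of two non trivial elements of finite order. If $g$ is also clean, then the pairs of involutions $(s,t)$ with $st\in[g]$ form exactly two orbits under conjugation by $\Gamma$. Conversely, a product of two involutions is reciprocal if it has infinite order.
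\end{lema}

\begin{proof}
If $sgs^{-1}=g^{-1}$, then $s$ and $t:=s^{-1}g$ both exchange $g^+$ and $g^-$. An element which exchanges two boundary points has finite order, and the first claim follows.

Suppose that $g$ is clean, and let $g_0$ generate the group fixing $g^+$ and $g^-$. The elements exchanging these points are the $g_0^ks$ with $k\in\mathbb{Z}$. They are involutions and conjugate $g_0$ to $g_0^{-1}$. So the pairs of involutions with product $g$ are the $(g_0^ks,g_0^ksg)$. The centralizer of $g$ is $\langle g_0\rangle$, and conjugation by $g_0$ replaces $k$ by $k+2$. This gives two orbits. Finally, if $s$ and $t$ are involutions then $s(st)s^{-1}=(st)^{-1}$.
\end{proof}

\section{Cartan and Jordan projections of products}\label{sec projections}

\subsection{Reminders on Anosov subgroups}\label{subsec anosov}

Fix a Cartan subspace $\mathfrak{a}$ adapted to $o$ and a Weyl chamber, with set of simple roots $\Delta$ and Cartan projection $\mu$. Let $\theta\subset\Delta$ be non empty and $\iota$-invariant. A finitely generated subgroup $\Gamma<G$ is $\theta$-\textit{Anosov} if there is $c>0$ such that
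\[
\alpha(\mu(\gamma))\geq c|\gamma|-c^{-1}\qquad\text{for all }\gamma\in\Gamma\text{ and }\alpha\in\theta.
\]
It is \textit{Borel-Anosov} if this holds for $\theta=\Delta$. Such a group is word hyperbolic \cite{KLP,BPS}.

From now on $\Gamma$ is $\theta$-Anosov and Zariski dense. A finite normal subgroup of $\Gamma$ is then central in $G$, hence trivial. So Section \ref{sec centralizers} applies.

Let $\at:=\bigcap_{\alpha\in\Delta\setminus\theta}\ker\alpha$. We write $a$ and $\lambda$ for the Cartan and Jordan projections of $G$, followed by the orthogonal projection onto $\at$. They satisfy $a(g^{-1})=\iota a(g)$ and $\lambda(g^{-1})=\iota\lambda(g)$. The \textit{limit cone} $\cone$ is the smallest closed cone containing $\lambda(\Gamma)$. By Benoist \cite{Ben1,Ben2} it is convex, and $\lambda(\Gamma)$ generates a dense subgroup of $\at$.

For each $\alpha\in\theta$ there is a proximal irreducible representation $\Lambda_\alpha$ of $G$ on a Euclidean space, whose highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$. The $\chi_\alpha$ form a basis of $\at^*$. The logarithms of the norm and of the spectral radius of $\Lambda_\alpha g$ are $\chi_\alpha(a(g))$ and $\chi_\alpha(\lambda(g))$.

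The limit maps of $\Gamma$ assign to each $x\in\bg$ a unit vector $v_\alpha(x)$ and a unit covector $f_\alpha(x)$. They are defined up to sign, depend continuously on $x$, and span equivariant lines. We use two of their properties (see \cite[Theorem 5.3]{GGKW} or \cite{BPS}). First, $f_\alpha(y)(v_\alpha(x))\neq0$ if $x\neq y$. Second, if $\gamma_n\to(x,y)$ then, up to sign,
\begin{equation}\label{eq rank one}
\frac{\Lambda_\alpha\gamma_n}{\|\Lambda_\alpha\gamma_n\|}\longrightarrow v_\alpha(x)\otimes f_\alpha(y).
\end{equation}

\subsection{The main estimate}

Define the \textit{Busemann cocycle} $\beta:\Gamma\times\bg\to\at$, the \textit{Gromov product} $\gro:\bgc\to\at$ and, for $s\neq1$, a function $b_s:\bg\setminus\Fix(s)\to\at$ by
\begin{align*}
\chi_\alpha(\beta(g,x))&:=\log\|\Lambda_\alpha g\cdot v_\alpha(x)\|,\\
\chi_\alpha(\gro(x,y))&:=-\log|f_\alpha(y)(v_\alpha(x))|,\\
\chi_\alpha(b_s(x))&:=-\log|f_\alpha(x)(\Lambda_\alpha s\cdot v_\alpha(x))|,
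\end{align*}
for all $\alpha\in\theta$. These functions are continuous.

\begin{lema}\label{lema estimates}
Let $\gamma_n\to(x,y)$ and $g,s,t\in\Gamma$.
\begin{enumerate}
\item One has $a(\gamma_ng)-a(\gamma_n)\to\iota\beta(g^{-1},y)$.
\item If $x\neq y$, then $a(\gamma_n)-\lambda(\gamma_n)\to\gro(x,y)$.
\item If $ty\neq y$, then $2\overline{a(\gamma_n)}-a(\gamma_nt\gamma_n^{-1})\to b_t(y)$.
\item If $ty\neq y$ and $sx\neq x$, then $g_n:=s\gamma_nt\gamma_n^{-1}$ has infinite order for large $n$, one has $(g_n^+,g_n^-)\to(sx,x)$, and
\[
2\overline{a(\gamma_n)}-\lambda(g_n)\to b_s(x)+b_t(y).
\]
\end{enumerate}
\end{lema}

\begin{proof}
Fix $\alpha$ and omit it from the notation. Since $\gamma_n^{-1}\to(y,x)$, equation \eqref{eq rank one} gives
\[
a(g^{-1}\gamma_n^{-1})-a(\gamma_n^{-1})\to\beta(g^{-1},y).
\]
Applying $\iota$ we get (1). Taking spectral radii in \eqref{eq rank one} gives (2). Next, up to sign,
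\[
\frac{\Lambda(\gamma_nt\gamma_n^{-1})}{\|\Lambda\gamma_n\|\,\|\Lambda\gamma_n^{-1}\|}\longrightarrow f(y)(\Lambda t\cdot v(y))\;v(x)\otimes f(x).
\]
The logarithm of the denominator is $2\chi(\overline{a(\gamma_n)})$. Taking norms gives (3). Multiplying by $\Lambda s$ and taking spectral radii gives the limit in (4).

Finally, the sequences $t\gamma_n^{-1}$ and $t^{-1}\gamma_n^{-1}s^{-1}$ converge to points different from $y$. Their images under $\gamma_n$ therefore converge to $x$. Hence $g_n\to(sx,x)$, and (H1) applies.
\end{proof}

\section{Distribution of the orbit}\label{sec distribution}

Fix a length $N$. By Selberg's lemma we may also fix a torsion free normal subgroup $\Gamma_0<\Gamma$ of finite index. It is Zariski dense and $\theta$-Anosov, with the same boundary, limit cone and critical exponents as $\Gamma$.

\subsection{Reminders on translation flows}

The next statement is due to Sambarino \cite{Sam1,Sam3}. For general hyperbolic groups it relies on Bridgeman-Canary-Labourie-Sambarino \cite{BCLS} (see also \cite[Appendix A]{Car}).

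\begin{teo}\label{teo flow}
Let $\varphi\in\at^*$ be positive on $\cone\setminus\{0\}$.
\begin{enumerate}
\item The action $\gamma(x,y,r):=(\gamma x,\gamma y,r-\varphi(\beta(\gamma,x)))$ of $\Gamma_0$ on $\bgc\times\rr$ is proper and cocompact. Translation in $r$ induces a transitive metric Anosov flow on the quotient $U_\varphi$, with topological entropy $\delta(\varphi)$. Any two of these flows are H\"older reparametrizations of each other.
\item The lines $\{(\gamma^+,\gamma^-)\}\times\rr$ give a bijection between conjugacy classes of primitive elements of $\Gamma_0$ and periodic orbits. The period of $[\gamma]$ is $\varphi(\lambda(\gamma))$. There is a H\"older function $J:U_\varphi\to\at$ whose integral over this orbit is $\lambda(\gamma)$.
\item Suppose that $\varphi\circ\iota=\varphi$ and $\delta(\varphi)=1$. There is a unique probability measure $\nu$ on $\bg$ such that
\begin{equation}\label{eq conformal}
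\int h\,d\nu=\int h(\gamma x)\,e^{-\varphi(\beta(\gamma,x))}\,d\nu(x)
\end{equation}
for all $\gamma\in\Gamma_0$ and all continuous $h$. It has full support and no atoms. The measure $e^{\varphi\circ\gro}\,\nu\otimes\nu\otimes dr$ descends to a multiple of the measure of maximal entropy of $U_\varphi$.
\end{enumerate}
\end{teo}

These flows admit a strong Markov coding \cite{Pol,CLT}, so the thermodynamic formalism applies to them (see \cite[Section 3]{BCLS}). In particular, entropy is affine and upper semicontinuous, and periodic measures are dense among invariant measures. A H\"older function has a unique equilibrium state, which is ergodic. Two H\"older functions with the same pressure and the same equilibrium state have the same periods.

\subsection{The critical functional}

\begin{lema}\label{lema critical}
There exist $\delta>0$ and an $\iota$-invariant functional $\psi$, positive on $\cone\setminus\{0\}$ and with $\delta(\psi)=1$, having the following property. If $m$ is the probability measure of maximal entropy of $U_\psi$ and $u:=\int J\,dm$, then
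\[
\psi(u)=1\qquad\textnormal{and}\qquad\psi=\delta\,d\overline{N}_u.
\]
\end{lema}

\begin{proof}
We work on $U_\varphi$ for $\varphi=\sum_{\alpha\in\theta}\chi_\alpha$. For an invariant probability measure $n$, let $h(n)$ be its entropy and $\lambda(n):=\int J\,dn$. Periodic measures are dense, so the vectors $\lambda(n)$ form a compact set which avoids $0$ and generates the cone $\cone$.

Let $\delta>0$ be the maximum of $h(n)/\overline{N}(\lambda(n))$, attained at $n_0$. Set $\psi:=\delta\,d\overline{N}_{\lambda(n_0)}$. This functional is $\iota$-invariant because $\overline{N}$ factors through $Y\mapsto\overline{Y}$. By homogeneity, $\psi(\lambda(n_0))=h(n_0)>0$.

The function $h-\delta\overline{N}\circ\lambda$ is non positive and vanishes at $n_0$. Differentiating it along the segment from $n_0$ to $n$ gives
\[
h(n)\leq\psi(\lambda(n))\qquad\text{for all }n.
\]
So $-\psi\circ J$ has pressure zero, and $n_0$ is its equilibrium state. A measure with $\psi(\lambda(n))\leq0$ would be another equilibrium state. Hence $\psi$ is positive on $\cone\setminus\{0\}$.

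By Abramov's formula, passing to $U_\psi$ divides both $h(n)$ and $\lambda(n)$ by $\psi(\lambda(n))$. Therefore $U_\psi$ has entropy one, $m$ corresponds to $n_0$, and $u=\lambda(n_0)/\psi(\lambda(n_0))$.
\end{proof}

We fix $\delta$, $\psi$, $m$ and $u$ as in Lemma \ref{lema critical}. We show in Subsection \ref{subsec exponent} that $\delta=\delta(\overline{N})$. Let $\nu$ be the measure given by Theorem \ref{teo flow} for $\psi$. Let $\mathtt{m}_0$ be the total mass of the measure induced by $e^{\psi\circ\gro}\,\nu\otimes\nu\otimes dr$ on $U_\psi$, and put $\mathtt{m}:=\mathtt{m}_0/[\Gamma:\Gamma_0]$.

\begin{lema}\label{lema null}
Equation \eqref{eq conformal}, with $\varphi=\psi$, holds for all $\gamma\in\Gamma$. For every $s\neq1$ one has $\nu(\Fix(s))=0$.
\end{lema}

\begin{proof}
The right side of \eqref{eq conformal} defines an action of $\Gamma$ on finite measures. The measures fixed by $\Gamma_0$ are the multiples of $\nu$. The finite group $\Gamma/\Gamma_0$ acts on them by positive scalars, hence trivially.

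If $s$ has infinite order, the second claim holds because $\nu$ has no atoms. Now consider the set of pairs in $\bgc$ fixed by some non trivial element of finite order. It is $\Gamma$-invariant. By Lemma \ref{lema torsion} it is closed and nowhere dense. So it defines a proper closed invariant subset of $U_\psi$, which is null because $m$ is ergodic with full support. Since $\nu$ has no atoms, we conclude that $\nu(\Fix(s))^2=0$.
\end{proof}

\subsection{Distribution of fixed points and of Cartan projections}

Let $\pi:\at\to\ker\psi$ be the projection $\pi(Y):=Y-\psi(Y)u$. We consider functions $F(x,y,r,Z)$ of two points of $\cg$, a real number $r$ and a vector $Z\in\ker\psi$. We call $F$ a \textit{test function} if it is bounded, uniformly continuous, even in $Z$, and vanishes for large positive $r$.

The following proposition is proved in Appendix \ref{app}.

\begin{prop}\label{prop fixed}
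One has $\iota u=u$. Moreover, there is a centered Gaussian probability measure $\gauss$ on $\ker\psi$ with the following property. For every test function $F$ on $\bgc\times\rr\times\ker\psi$ whose support projects into a compact subset of $\bgc$,
\[
e^{-T}\sum_{\gamma\in\Gamma_0\setminus\{1\}}F\Big(\gamma^+,\gamma^-,\psi(\lambda(\gamma))-T,\frac{\pi(\lambda(\gamma))}{\sqrt{T}}\Big)\longrightarrow\frac{1}{\mathtt{m}_0}\int F\,e^{\psi(\gro(x,y))+r}\,d\nu\,d\nu\,dr\,d\gauss
\]
as $T\to\infty$.
\end{prop}

We now pass from $\Gamma_0$ to $\Gamma$, and from Jordan to Cartan projections.

\begin{teo}\label{teo orbit}
For every test function $F$ on $\cg\times\cg\times\rr\times\ker\psi$, one has
\[
e^{-T}\sum_{\gamma\in\Gamma}F\Big(\gamma,\gamma^{-1},\psi(a(\gamma))-T,\frac{\pi(a(\gamma))}{\sqrt{T}}\Big)\longrightarrow\frac{1}{\mathtt{m}}\int F\,e^{r}\,d\nu\,d\nu\,dr\,d\gauss
\]
as $T\to\infty$.
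\end{teo}

\begin{proof}
It suffices to prove this for the sum over a single right coset of $\Gamma_0$, with $\mathtt{m}_0$ in place of $\mathtt{m}$. For each $(x,y)\in\bg\times\bg$ the coset contains an element $g$ with $gy\neq x$. Also, only finitely many pairs $(\gamma,\gamma^{-1})$ lie outside a given neighbourhood of $\bg\times\bg$. By a partition of unity, we may thus assume that the first two variables of $F$ are supported in $A\times B$, where $A,B\subset\cg$ are compact, the coset is $\Gamma_0g$, and $A\cap gB=\emptyset$.

Define a test function on $\bgc\times\rr\times\ker\psi$ by
\[
F_g(x,y,r,Z):=F\big(x,\;g^{-1}y,\;r+\psi(\gro(x,y))+\psi(\beta(g^{-1},y)),\;Z\big).
\]
For $\gamma\in\Gamma_0$ we compare the term of $F$ at $\gamma g$ with the term of $F_g$ at $\gamma$ in Proposition \ref{prop fixed}. Suppose that one of them is non zero and that $|\gamma|$ is large. By (H1) and (H2), the pair $(\gamma^+,\gamma^-)$ lies in a fixed compact subset of $\bgc$ and is at distance $o(1)$ from $(\gamma,\gamma^{-1})$. By items (1) and (2) of Lemma \ref{lema estimates},
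\[
a(\gamma g)=\lambda(\gamma)+\gro(\gamma^+,\gamma^-)+\iota\beta(g^{-1},\gamma^-)+o(1).
\]
In particular $\psi(\lambda(\gamma))\leq T+O(1)$, so there are $O(e^T)$ such elements by Proposition \ref{prop fixed}. Since $\psi\circ\iota=\psi$, the two terms differ by a quantity which tends to $0$ as $|\gamma|$ and $T$ tend to infinity. Therefore the two normalized sums have the same limit. After a change of variable in $r$, this limit is
\[
\frac{1}{\mathtt{m}_0}\int F(x,g^{-1}y,r,Z)\,e^{-\psi(\beta(g^{-1},y))}\,e^r\,d\nu(x)\,d\nu(y)\,dr\,d\gauss(Z).
\]
Lemma \ref{lema null} removes $g$ from this expression.
\end{proof}

\subsection{Proof of Proposition \ref{prop C}}\label{subsec exponent}

Set $\psi_N:=\delta\,dN_u$. Since $\overline{u}=u$, Lemma \ref{lema critical} and the convexity and homogeneity of $N$ give
\begin{equation}\label{eq tangent}
\psi(Y)=\psi_N(\overline{Y}),\qquad\psi_N\leq\delta N,\qquad\delta N(u)=\psi_N(u)=1.
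\end{equation}

\begin{proof}[Proof of Proposition \ref{prop C}]
By Theorem \ref{teo orbit} there are $O(e^T)$ elements with $\psi(a(\gamma))\leq T$. Since $\psi\leq\delta\overline{N}$, we get $\delta(\overline{N})\leq\delta$. The same theorem gives at least a constant times $e^T$ elements with $a(\gamma)=Tu+O(\sqrt{T})$. For these, both $\delta N(a(\gamma))$ and $\delta\overline{N}(a(\gamma))$ equal $T+O(\sqrt{T})$. Hence
\[
\delta(\overline{N})=\delta\leq\delta(N).
\]
If $N\circ\iota=N$, then $\overline{N}\leq N$ by convexity, and equality follows.

Suppose that $N$ is linear and $\delta(N)=\delta$. Then $\psi_N=\delta N$ has critical exponent one, so $-\psi_N\circ J$ has pressure zero on $U_\psi$. Since $h(m)=1=\psi_N(u)$, its equilibrium state is $m$. The constant function $-1$ has the same pressure and equilibrium state, hence the same periods. So $\psi_N=\psi$ on $\lambda(\Gamma_0)$, which spans $\at$. Therefore $N$ is $\iota$-invariant.
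\end{proof}

\section{Counting}\label{sec counting}

Let $Q$ be the non negative quadratic form on $\ker\psi$ given by
\[
Q(Z):=\frac{\delta}{2}\,d^2N_u(\overline{Z},\overline{Z}).
\]
The constants of Theorem \ref{teo B} are
\begin{equation}\label{eq def c}
\mathtt{c}:=\frac{1}{\mathtt{m}}\int e^{-Q}\,d\gauss
\end{equation}
and, with $\phi_s$ as in Lemma \ref{lema centralizer},
\begin{equation}\label{eq def s}
\sk(s):=\int\phi_s(x)\,e^{\frac12\psi_N(b_s(x))}\,d\nu(x).
\end{equation}
The last integral is finite because $b_s$ is continuous on $\bg\cap\supp\phi_s$. It is positive because $\nu$ has full support and, by \eqref{eq partition} and Lemma \ref{lema torsion}, $\phi_s$ does not vanish identically on $\bg$.

\subsection{A weighted count}

\begin{prop}\label{prop weighted}
Let $\phi\geq0$ be a continuous function on $\cg\times\cg$, and let $\omega$ be a continuous $\at$-valued function on $(\bg\times\bg)\cap\supp\phi$. Let $Y:\Gamma\to\at$ be such that
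\[
2\overline{a(\gamma_n)}-Y(\gamma_n)\to\omega(x,y)
\]
whenever $\gamma_n\to(x,y)$ and $(\gamma_n,\gamma_n^{-1})\in\supp\phi$. Then, as $L\to\infty$,
\[
e^{-\delta L/2}\sum_{\gamma\in\Gamma,\ N(Y(\gamma))\leq L}\phi(\gamma,\gamma^{-1})\longrightarrow\mathtt{c}\int\phi\,e^{\frac12\psi_N\circ\omega}\,d\nu\,d\nu.
\]
\end{prop}

\begin{proof}
Extend $\omega$ continuously to $\cg\times\cg$, and consider only those $\gamma$ with $(\gamma,\gamma^{-1})\in\supp\phi$. Put
\[
T:=\frac{\delta L}{2},\qquad r:=\psi(a(\gamma))-T,\qquad Z:=\frac{\pi(a(\gamma))}{\sqrt{T}}.
\]
By compactness, and since $\overline{u}=u$,
\[
Y(\gamma)=2(T+r)u+2\sqrt{T}\,\overline{Z}-\omega(\gamma,\gamma^{-1})+o(1)
\]
as $|\gamma|\to\infty$. By \eqref{eq tangent} we have $\psi_N(\overline{Z})=\psi(Z)=0$, and so
\[
\tfrac{\delta}{2}N(Y(\gamma))\geq\tfrac12\psi_N(Y(\gamma))\geq T+r-R
\]
for some constant $R$. Hence only elements with $r\leq R$ are counted.

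If $(r,Z)$ stays in a compact set and $T\to\infty$, then $|\gamma|\to\infty$. The second order expansion of $N$ at $u$ then gives, uniformly,
\[
\tfrac{\delta}{2}N(Y(\gamma))=T+r-\tfrac12\psi_N(\omega(\gamma,\gamma^{-1}))+Q(Z)+o(1).
\]
Theorem \ref{teo orbit} gives weak convergence of finite measures on the region $r\leq R$, with $Z$ taken up to sign. So the elements for which $(r,Z)$ lies outside a large compact set contribute an arbitrarily small amount. For the others, the condition $N(Y(\gamma))\leq L$ reads
\[
r\leq\tfrac12\psi_N(\omega)-Q(Z)+o(1).
\]
The boundary of the limiting region is null, because the limit measure has a density in $r$. Integrating $e^r$ over this region yields $e^{\frac12\psi_N(\omega)-Q(Z)}$, and the result follows.
\end{proof}

\subsection{Counting in a conjugacy class}

\begin{proof}[Proof of Theorem \ref{teo B}(1)]
The map $\gamma\mapsto\gamma t\gamma^{-1}$ identifies $\Gamma/C(t)$ with $[t]$. By \eqref{eq partition}, the weights $\phi_t(\gamma^{-1})$ add up to $1$ on each coset. Apply Proposition \ref{prop weighted} with
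\[
\phi(x,y)=\phi_t(y),\qquad Y(\gamma)=a(\gamma t\gamma^{-1}),\qquad\omega(x,y)=b_t(y).
\]
Its hypothesis is Lemma \ref{lema estimates}(3), and its conclusion is the desired asymptotic. This also shows that $\sk(t)$ depends only on $[t]$, and not on the choice of $\phi_t$.
\end{proof}

\subsection{Counting pairs}

Fix $s,t\neq1$ and put $g_\gamma:=s\gamma t\gamma^{-1}$. The map $\gamma\mapsto(s,\gamma t\gamma^{-1})$ identifies $C(s)\backslash\Gamma/C(t)$ with the set of pairs in $[s]\times[t]$ up to conjugation. For $p\in C(s)$ and $q\in C(t)$ one has
\begin{equation}\label{eq equivariance}
g_{p\gamma q^{-1}}=p\,g_\gamma\,p^{-1}.
\end{equation}
We say that $\gamma$, or its double coset, is \textit{good} if $g_\gamma$ has infinite order and is clean. Otherwise we say that it is \textit{bad}.

Choose a compact set $K_s\subset\Omega_s$ containing $D_s$ and $\supp\phi_s$, and choose $K_t$ likewise. Let
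\[
\mathcal{A}:=\{\gamma\in\Gamma:\ \gamma\in K_s\text{ and }\gamma^{-1}\in K_t\}.
\]
A shortest element of a double coset belongs to $\mathcal{A}$.

\begin{lema}\label{lema bad}
The number of bad $\gamma\in\mathcal{A}$ with $N(\lambda(g_\gamma))\leq L$ is $o(e^{\delta L/2})$.
\end{lema}

\begin{proof}
We use Lemma \ref{lema estimates}(4). With finitely many exceptions $\gamma\in\mathcal{A}$, the element $g_\gamma$ has infinite order and $(g_\gamma^+,g_\gamma^-)$ lies in a fixed compact set $K\subset\bgc$. Moreover, the distance from $\gamma$ to $g_\gamma^-$ in $\cg$ tends to zero.

Let $B$ be the union of the sets $\Fix(f)$, over the non trivial elements $f$ of finite order which fix a point of $K$. This union is finite by Lemma \ref{lema torsion}, so $B$ is closed. It is $\nu$-null by Lemma \ref{lema null}. The bad elements of $\mathcal{A}$ accumulate only at points of $B\cap K_s$.

Apply Proposition \ref{prop weighted} with $Y(\gamma)=\lambda(g_\gamma)$ and $\omega(x,y)=b_s(x)+b_t(y)$. We take $\phi$ with values in $[0,1]$, supported in a fixed compact subset of $\Omega_s\times\Omega_t$, and equal to $1$ near $(B\cap K_s)\times K_t$. The resulting integral can be made arbitrarily small.
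\end{proof}

For $\gamma\in\Gamma$ define
\[
W(\gamma):=\sum_{(p,q)\in C(s)\times C(t)}\phi_s(p\gamma q^{-1})\,\phi_t(q\gamma^{-1}p^{-1}).
\]
This only depends on the double coset of $\gamma$.

\begin{lema}\label{lema weight}
Along any sequence of distinct double cosets, $W$ tends to $1$.
\end{lema}

\begin{proof}
Let $\gamma_n$ be shortest representatives. We may assume that $\gamma_n\to(x,y)\in\Omega_s\times\Omega_t$. We claim that, for large $n$, the non zero terms of $W(\gamma_n)$ are indexed by a finite set independent of $n$.

If not, along a subsequence there are pairs $(p_n,q_n)$ leaving every finite set, such that $\gamma_n':=p_n\gamma_nq_n^{-1}\in\mathcal{A}$. Since $|\gamma_n'|\geq|\gamma_n|$, we may assume that $\gamma_n'\to(x',y')\in\Omega_s\times\Omega_t$. By \eqref{eq equivariance}, $p_n$ sends $g_{\gamma_n}^-$ to $g_{\gamma_n'}^-$. By Lemma \ref{lema estimates}(4), these points converge to $x$ and $x'$. The action of $C(s)$ on $\Omega_s$ is proper, so $p_n$ takes finitely many values. Exchanging $s$ with $t$ and $\gamma_n$ with $\gamma_n^{-1}$ gives the same conclusion for $q_n$. This contradiction proves the claim.

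We may thus pass to the limit term by term:
\[
W(\gamma_n)\to\sum_{p,q}\phi_s(px)\,\phi_t(qy)=1.\qedhere
\]
\end{proof}

The next proposition contains item (2) of Theorem \ref{teo B}.

\begin{prop}\label{prop pairs}
The number of good double cosets with $N(\lambda(g_\gamma))\leq L$ is asymptotic to $\mathtt{c}\,\sk(s)\,\sk(t)\,e^{\delta L/2}$. The number of bad ones is $o(e^{\delta L/2})$.
\end{prop}

\begin{proof}
The second claim follows from Lemma \ref{lema bad}. By Proposition \ref{prop weighted} and Lemma \ref{lema estimates}(4),
\[
\sum_{\gamma\in\Gamma,\ N(\lambda(g_\gamma))\leq L}\phi_s(\gamma)\,\phi_t(\gamma^{-1})\sim\mathtt{c}\,\sk(s)\,\sk(t)\,e^{\delta L/2}.
\]
By Lemma \ref{lema bad}, the bad elements contribute $o(e^{\delta L/2})$ to this sum.

Let $\gamma$ be good. By \eqref{eq equivariance}, its stabilizer in $C(s)\times C(t)$ embeds in the centralizer of $g_\gamma$, which is infinite cyclic. This stabilizer is finite whenever $0<W(\gamma)<\infty$, since every term of $W(\gamma)$ is repeated once for each of its elements. By Lemma \ref{lema weight} it is therefore trivial, except for finitely many double cosets. When it is trivial, the double coset contributes exactly $W(\gamma)$ to the sum above. Lemma \ref{lema weight} finishes the proof.
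\end{proof}

\subsection{Counting reciprocal classes}

\begin{proof}[Proof of Theorem \ref{teo B}(3)]
By Lemma \ref{lema reciprocal}, a reciprocal class which is not clean comes from a bad double coset, for some non trivial $s$ and $t$ of finite order. There are finitely many possibilities for $[s]$ and $[t]$. By Proposition \ref{prop pairs}, the number of such classes of length at most $L$ is $o(e^{\delta L/2})$.

By Lemma \ref{lema reciprocal} again, the good double cosets attached to pairs of classes of involutions map two-to-one onto the clean reciprocal classes. Summing Proposition \ref{prop pairs} over these pairs gives the asymptotic.

Finally, a clean reciprocal element which is a proper power equals $g_0^k$, with $k\geq2$ and $g_0$ reciprocal. The lengths of elements of infinite order are bounded below, so $k=O(L)$. The number of such classes is therefore $O(Le^{\delta L/4})$.
\end{proof}

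\appendix

\section{Distribution of periodic orbits}\label{app}

We prove Proposition \ref{prop fixed}. Without the variable $Z$ it is due to Sambarino \cite[Proposition 4.3]{Sam1} (see also \cite[Appendix A]{Car}). Central limit theorems for periodic orbits go back to Lalley \cite{Lal}. We obtain the one we need from moments and a Tauberian theorem, in the manner of Hwang-Janson \cite{HJ}.

Let $\mathcal{P}_T$ be the set of primitive periodic orbits $c$ of $U_\psi$ with period $\ell(c)\leq T$.

\subsection{Moments}

Let $f:U_\psi\to\rr$ be H\"older with $\int f\,dm=0$. The pressure $p(z)$ of $zf$ is analytic, and
\[
p(z)=1+\tfrac12\sigma_f^2z^2+O(z^3).
\]
Here $\sigma_f^2$ is a non negative quadratic form in $f$, which vanishes only if all periods of $f$ vanish.

\begin{lema}\label{lema moments}
For every integer $k\geq0$,
\[
e^{-T}\sum_{c\in\mathcal{P}_T}\ell(c)\Big(\frac{1}{\sqrt{T}}\int_cf\Big)^{2k}\longrightarrow\frac{(2k)!}{2^kk!}\,\sigma_f^{2k}.
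\]
\end{lema}

\begin{proof}
The Markov coding matches the periodic orbits of $U_\psi$ with those of a H\"older suspension of a subshift of finite type. The match preserves periods and has $O(e^{(1-\varepsilon)T})$ exceptions of period at most $T$ on either side, for some $\varepsilon>0$ \cite{Bow,Pol}. So we may work with the suspension. It is weakly mixing, because $\psi(\lambda(\Gamma_0))$ generates a dense subgroup of $\rr$. Consider
\[
\zeta(w,z):=\prod_c\big(1-e^{-w\ell(c)+z\int_cf}\big)^{-1}.
\]
By Parry-Pollicott \cite[Chapters 5--7]{PP}, $\zeta$ is holomorphic and non zero near $(w_0,0)$ whenever $\operatorname{Re}w_0\geq1$ and $w_0\neq1$. Near $(1,0)$ the same is true of $(w-p(z))\zeta(w,z)$.

The non primitive orbits contribute a holomorphic term to $-\partial_w\log\zeta$. Hence
\[
\sum_c\ell(c)\,e^{-w\ell(c)+z\int_cf}-\frac{1}{w-p(z)}
\]
is holomorphic near $\{\operatorname{Re}w\geq1\}\times\{0\}$. We may assume that $k=0$ or $\sigma_f>0$, as otherwise both sides of the statement vanish. Differentiate $2k$ times at $z=0$. The Dirichlet series
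\[
\sum_c\ell(c)\Big(\int_cf\Big)^{2k}e^{-w\ell(c)}
\]
has non negative coefficients and is holomorphic on $\operatorname{Re}w\geq1$, except for a pole at $w=1$. This pole has order $k+1$ and leading coefficient $A:=(2k)!(\sigma_f^2/2)^k$. By Delange's Tauberian theorem \cite{Del}, the sum of the coefficients with $\ell(c)\leq T$ is asymptotic to $AT^ke^T/k!$.
\end{proof}

\subsection{Proof of Proposition \ref{prop fixed}}

\begin{proof}
Put $\lambda(c):=\int_cJ$, so that $\pi(\lambda(c))=\int_c(J-u)$. Let $\gauss$ be the centered Gaussian measure on $\ker\psi$ under which each linear functional $\xi$ has variance $\sigma^2_{\xi\circ\pi\circ J}$.

By Lemma \ref{lema moments} with $k=0$, the measures $e^{-T}\sum_{c\in\mathcal{P}_T}\ell(c)\delta_c$ have total mass tending to one. Apply the lemma to the functions $\xi\circ\pi\circ J$. The method of moments shows that, under these measures, the symmetrized law of $\pi(\lambda(c))/\sqrt{T}$ converges to $\gauss$. Thus, for $H$ bounded, continuous and even,
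\begin{equation}\label{eq clt}
e^{-T}\sum_{c\in\mathcal{P}_T}\ell(c)\,H\Big(\frac{\pi(\lambda(c))}{\sqrt{T}}\Big)\longrightarrow\int H\,d\gauss.
\end{equation}
In particular $\lambda(c)/\ell(c)$ tends to $u$ in probability. Inversion in $\Gamma_0$ permutes $\mathcal{P}_T$, preserves periods and replaces $\lambda(c)$ by $\iota\lambda(c)$. Hence $\iota u=u$.

The case $k=0$ also gives $\sum_{c\in\mathcal{P}_T}1/\ell(c)=O(e^T/T^2)$. Combining this with the case $k=1$ and the Cauchy-Schwarz inequality, we get
\[
e^{-T}\sum_{c\in\mathcal{P}_T}\Big|\int_cf\Big|=O(T^{-1/2})
\]
for every H\"older $f$ of mean zero. Together with \eqref{eq clt}, this yields
\begin{equation}\label{eq joint}
e^{-T}\sum_{c\in\mathcal{P}_T}H\Big(\frac{\pi(\lambda(c))}{\sqrt{T}}\Big)\int_cf\longrightarrow\int f\,dm\int H\,d\gauss
\end{equation}
for every H\"older $f$. By uniform approximation it holds for every continuous $f$.

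Let $\phi\in C_c(\bgc)$, and choose $\eta\in C_c(\rr)$ with integral one. Let $f$ be the function on $U_\psi$ obtained by summing the $\Gamma_0$-translates of $\phi\otimes\eta$. Then $\int_cf$ is the sum of $\phi(\gamma^+,\gamma^-)$ over the conjugacy class that corresponds to $c$. Moreover,
\[
\int f\,dm=\frac{1}{\mathtt{m}_0}\int\phi\,e^{\psi\circ\gro}\,d\nu\,d\nu.
\]
So \eqref{eq joint} gives the desired limit, for the sum over primitive elements and the function $\phi(x,y)\mathbf{1}_{r\leq0}H(Z)$. Proper powers add $O(Te^{T/2})$ terms and do not change the limit.

Replacing $T$ by $T+r_0$ gives the same statement for $\mathbf{1}_{r\leq r_0}$, since $\sqrt{(T+r_0)/T}\to1$. These product functions determine weak convergence, so the limit holds for every test function.
\end{proof}

\end{document}
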